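\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Weight modules in higher rank]{Failure of vertex tensor structure on the weight module categories of higher-rank affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

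\begin{document}

\begin{abstract}
Let $\g$ be a simple Lie algebra not of type $A_1$ or $C_n$, and let $k\in\CC\setminus\ZZ$. If $\g$ has type $A_2$ or $G_2$, assume also that $k+\frac32$ is not a non-negative integer. We show that the weight modules for the simple affine vertex algebra $L_k(\g)$ do not admit the vertex algebraic braided tensor category structure of Huang-Lepowsky-Zhang. The obstruction remains when the category is enlarged, for example by allowing logarithmic modules, modules of infinite length, or infinite-dimensional weight spaces. In particular, for simply-laced $\g$ at non-integral admissible level, the tensor category theory known for $\fsl_2$ can extend at most to $\fsl_3$ at levels with denominator $2$. The proof computes two four-point functions which any such tensor category would contain. Both are generalized hypergeometric series with a singularity at a harmonic configuration of four distinct points.
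\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The singlet vertex algebras have uncountably many simple modules as well as logarithmic modules, and Creutzig, McRae and Yang showed in \cite{CMY1} that their finite-length modules nevertheless form a ribbon category. That work is part of a program, outlined in its introduction, whose main examples are the affine vertex algebras at non-integral levels and their $W$-algebras. These algebras also have continuous families of simple modules, and one expects the modules to be organized by a braided tensor category. For $\fsl_2$ at admissible levels this is now a theorem. Here we prove that the expectation is false in higher rank, apart from a short list of cases that we leave open.

\subsection{Vertex tensor categories}

The construction of Huang, Lepowsky and Zhang \cite{HLZ} turns a category of modules for a vertex operator algebra into a braided tensor category, provided that products of intertwining operators converge and can be re-expanded as iterates. For $C_1$-cofinite modules, convergence comes from Huang's differential equations \cite{Hu1}; see \cite{Hu3} for a survey. In this setting the theory has become very strong. It gives modular tensor categories in the strongly rational case \cite{Hu2} and ribbon categories for the singlet algebras \cite{CMY1}. Recently McRae has proved that every simple $\NN$-graded self-contragredient $C_2$-cofinite vertex operator algebra has a modular tensor category of modules \cite{McR}.

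Most weight modules for an affine vertex algebra are not $C_1$-cofinite. Even so, ribbon categories of such modules have been constructed for the $\beta\gamma$-vertex algebra \cite{AW}, and for the $\mathcal{B}_p$-algebras by extension from the singlet algebras \cite{CMY2}.

\subsection{Weight modules for affine vertex algebras}

Let $L_k(\g)$ be the simple affine vertex algebra of a simple Lie algebra $\g$ at level $k$. For $\g=\fsl_2$ and $k$ admissible, the category of finitely generated weight modules with finite-dimensional weight spaces was described in \cite{ACK}. It is a vertex algebraic braided tensor category \cite{Cr}, it is rigid \cite{CMY3, NORW}, and its relation to quantum $\fsl_{2|1}$ is studied in \cite{CL}.

In higher rank, the simple relaxed highest-weight modules with finite-dimensional weight spaces are classified in \cite{KR}. For $\fsl_3$, logarithmic modules are constructed in \cite{ACG}, and fusion rules at the admissible levels with denominator $2$ are predicted from a Verlinde formula in \cite{KRW, FRR}. The natural next problem is to construct the tensor category for general $\g$. One might suspect that the only difficulty is to choose a large enough class of modules. We show that this is not so.

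\subsection{Results}

We call a class of weight modules \emph{associative} if it contains $L_k(\g)$, is closed under contragredients, and satisfies the convergence and associativity of intertwining operators (Definition \ref{defi:assoc}). The objects of a vertex algebraic braided tensor category of weight modules form an associative class. Our weight modules may be logarithmic, may have infinite length, and may have infinite-dimensional weight spaces (Definition \ref{defi:weight}). We write $\NN=\{0,1,2,\ldots\}$, and we regard $B_2$ as $C_2$.

\begin{thm}\label{thm:main}
Let $\g$ be a simple Lie algebra not of type $A_1$ or $C_n$, and let $k\in\CC\setminus\ZZ$. If $\g$ has type $A_2$ or $G_2$, assume that $k\notin-\frac32+\NN$. Then no associative class of weight $L_k(\g)$-modules contains all simple weight modules with finite-dimensional weight spaces.

In particular, no category of weight modules which contains these simple modules admits the vertex algebraic braided tensor category structure of \cite{HLZ}.
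\end{thm}

In types $A_2$ and $G_2$, the set $-\frac32+\NN$ consists exactly of the admissible levels with denominator $2$. Thus:

\begin{cor}\label{cor:admissible}
Let $\g$ be simply laced and let $k$ be a non-integral admissible level. Suppose that the finitely generated weight $L_k(\g)$-modules with finite-dimensional weight spaces form a vertex algebraic braided tensor category. Then either $\g=\fsl_2$, or $\g=\fsl_3$ and $k$ has denominator $2$.
\end{cor}

The proof uses only three or four simple modules. For a long root $\gamma$ and $\lambda\in\CC$, we construct a simple weight module $W_\gamma^\lambda$ by twisted localization of the vacuum module. For $\g=\fsl_n$ it is a spectral flow of a relaxed highest-weight module. Suppose that $\g$ has a subalgebra $\fsl_\ell$, $\ell\in\{3,4\}$, whose roots are long roots of $\g$. Let $\gamma_1,\ldots,\gamma_\ell$ be the simple roots of $\fsl_\ell$ followed by its lowest root, and choose $\lambda_1,\ldots,\lambda_\ell\notin\ZZ\cup(k+\ZZ)$. With $(x)_J=x(x+1)\cdots(x+J-1)$, set
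\begin{equation}\label{eqn:G}
G_3(\rho)=\sum_{J\geq0}\binom{k+1}{J}^2\frac{(-\lambda_3)_J(\lambda_3-k)_J}{(-k)_{2J}}\,\rho^J,
\qquad
G_4(\rho)=\sum_{J\geq0}\binom{k+1}{J}^2\frac{\rho^J}{2J-k-1}.
\end{equation}

\begin{thm}\label{thm:fourpoint}\textup{(Propositions \ref{prop:three} and \ref{prop:four})}
Let $\cC$ be an associative class containing the modules $W_{\gamma_i}^{\lambda_i}$, $1\leq i\leq\ell$. Then there is a product of two intertwining operators among modules in $\cC$, evaluated at $(z_1,z_2)=(1,w)$, which has a matrix coefficient equal to a power of $w$ times
\[
G_3\Big(\frac{w^2}{w-1}\Big)\quad\text{if }\ell=3,\qquad\qquad G_4\Big(\frac{w^2}{(1-w)^2}\Big)\quad\text{if }\ell=4.
\]
\end{thm}

The first function is singular at $w=2$ unless $k\in-\frac32+\NN$. This point lies in the region where iterates must converge. The second function is singular at $w=\frac12$, which lies in the region where products must converge. Theorem \ref{thm:main} follows in Section \ref{sec:proof}.

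To prove Theorem \ref{thm:fourpoint}, we first compute a $2\ell$-point function of the modules $W_{\gamma_i}^{\lambda_i}$ and their contragredients, as a formal series. Its coefficients are polynomials in the $\lambda_i$, and for $\lambda_i\in\NN$ it is a correlation function of currents, which can be evaluated with free fermions. We then continue the four-point function of two of the modules around one of its singular points. By associativity, the result factors through a new module in $\cC$. We never need to identify this module, because the matrix coefficients we want can be read off from the $2\ell$-point series.

\subsection{Related work and outlook}

Twisted localization is due to Mathieu \cite{Ma}; for its use with simple affine vertex algebras, see for example \cite{FK}. Formulas for current correlation functions as sums over cycles go back to \cite{FZ}. The use of polynomial dependence on a weight, and of the evaluation intertwining operator $\cE_W$ below, follows \cite[Section 5]{CMY1}. It is known in physics that $\fsl_2$ correlation functions can be singular at distinct points when each insertion carries its own Borel subalgebra \cite{MO}. The position of those singularities depends on the Borel subalgebras, whereas all our modules are weight modules for one fixed Cartan subalgebra. We know of no earlier obstruction of this kind for categories of weight modules.

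Theorem \ref{thm:main} leaves open type $C_n$, the levels with denominator $2$ in types $A_2$ and $G_2$, and negative integral levels. It is consistent with the Verlinde formula calculations of \cite{KRW, FRR}, which concern the remaining levels for $\fsl_3$. It does not concern smaller categories, such as the category of ordinary modules. Nor does it exclude a monoidal structure on weight modules defined in some other way. However, a theory based on intertwining operators will have to allow conformal blocks with singularities away from the diagonals.

\section{Preliminaries}

Throughout, $\g$ is a simple Lie algebra with Cartan subalgebra $\h$, and its invariant form is normalized so that long roots have norm $2$. We fix $k\in\CC\setminus\ZZ$ and set
\[
\kappa=-k,\qquad V=L_k(\g)=\bigoplus_{N\in\NN}V_{(N)}.
\]
The vertex operator algebra $V$ has a unique non-degenerate invariant bilinear form with $(\vac,\vac)=1$.

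\subsection{Weight modules and intertwining operators}

\begin{defi}\label{defi:weight}
A \emph{weight module} is a weak $V$-module $W=\bigoplus_{\mu\in\h^*,\,n\in\CC}W^{(\mu)}_{[n]}$, graded by the generalized eigenvalues of $\h(0)$ and $L(0)$, such that:
\begin{enumerate}
\item For each $\mu$, the real parts of the $n$ with $W^{(\mu)}_{[n]}\neq0$ are bounded below.
\item The conformal weights $n$ lie in finitely many cosets of $\ZZ$, and the Jordan blocks of $\h(0)$ and $L(0)$ have bounded size.
\end{enumerate}
The $W^{(\mu)}_{[n]}$ are the \emph{weight spaces} of $W$. They need not be finite dimensional.
\end{defi}

Condition (1) is part of the definition of the modules used in \cite{HLZ}, and condition (2) is automatic for finitely generated modules. The contragredient $W'=\bigoplus(W^{(\mu)}_{[n]})^*$ of a weight module is a weight module, and $L(1)$ acts locally nilpotently on any weight module.

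Intertwining operators are allowed to be logarithmic, as in \cite[Part II]{HLZ}. For any weight module $W$, the skew-symmetry and adjoint constructions of \cite[Section 5]{FHL} and \cite[Part II]{HLZ} give intertwining operators $\Omega_W$ of type $\binom{W}{W\,V}$ and $\cE_W$ of type $\binom{V}{W\,W'}$:
\begin{align}
\Omega_W(b,z)v&=e^{zL(-1)}Y_W(v,-z)b,\nonumber\\
\big(v,\cE_W(b,z)a\big)&=\big\langle e^{zL(1)}a,\,Y_W(v,-z^{-1})e^{zL(1)}e^{\pi iL(0)}z^{-2L(0)}b\big\rangle.\label{eqn:E}
\end{align}
Here $v\in V$, $b\in W$ and $a\in W'$. These constructions are formal, and they do not use finite-dimensionality of the weight spaces of $W$.

For $a\in W'$ and $b\in W$, define $\psi_{a,b}\in V^*$ by
\[
\psi_{a,b}(v)=\langle a,Y_W(v,-1)b\rangle.
\]
For any $\psi\in V^*$, let $\psi^\sharp(z)\in V[[z]]$ be the series such that
\[
\big(v,\psi^\sharp(z)\big)=\psi(z^{L(0)}v)\qquad\text{for all }v\in V.
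\]
If $a$ and $b$ are annihilated by $L(1)$ and are $L(0)$-eigenvectors with the same eigenvalue $\Delta$, then
\begin{equation}\label{eqn:qp}
\langle a,\Omega_W(b,z)v\rangle=\psi_{a,b}(z^{-L(0)}v),\qquad
\cE_W(b,z)a=e^{\pi i\Delta}z^{-2\Delta}\,\psi_{a,b}^\sharp(z).
\end{equation}

\subsection{Convergence and associativity}

We consider matrix coefficients of products and iterates of intertwining operators,
\[
\langle w_0',\cY_1(w_1,z_1)\cY_2(w_2,z_2)w_3\rangle\qquad\text{and}\qquad
\langle w_0',\cY^1(\cY^2(w_1,z_1-z_2)w_2,z_2)w_3\rangle.
\]
The target of $\cY_2$, or of $\cY^2$, is called the intermediate module.

\begin{defi}\label{defi:assoc}
A class $\cC$ of weight modules is \emph{associative} if it contains $V$, is closed under contragredients, and intertwining operators among modules in $\cC$ have the following properties.
\begin{itemize}
\item[(C)] For all choices of branches, products converge absolutely when $|z_1|>|z_2|>0$, and iterates converge absolutely when $|z_2|>|z_1-z_2|>0$.
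\item[(A)] For each product there is an iterate, with intermediate module in $\cC$, whose matrix coefficients agree with those of the product for real $z_1>z_2>z_1-z_2>0$ and real logarithms. Conversely, each iterate agrees in this sense with a product whose intermediate module is in $\cC$.
\end{itemize}
\end{defi}

Property (C) is the convergence condition of \cite[Part V]{HLZ}, and (A) is the associativity of intertwining operators of \cite[Part VI]{HLZ}. They are the input from which the associativity isomorphisms are built, so they hold in every vertex algebraic braided tensor category.

By Definition \ref{defi:weight}, a matrix coefficient of a product is a finite sum of power series in $z_2/z_1$, each multiplied by powers of $z_1$, $z_2$, $\log z_1$ and $\log z_2$. A similar statement holds for iterates. So the sums in (C) are multivalued analytic functions, and they determine the coefficients of the series.

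\begin{lem}\label{lem:vacuum_block}
Let $\cC$ be associative, let $W,M\in\cC$, and take $a\in W'$, $b\in W$, $m'\in M'$, $m\in M$. Then the series
\[
\psi_{a,b}\big(\cE_M(m,w)m'\big)
\]
is a matrix coefficient of a product of intertwining operators among modules in $\cC$ at $(z_1,z_2)=(1,w)$. It converges absolutely for $0<|w|<1$. Its sum continues analytically from the interval $(\frac12,1)$ along every path in $\{\re w>\frac12\}\setminus\{1\}$.
\end{lem}

\begin{proof}
The series equals $\langle e^{-L(1)}a,\Omega_W(b,1)\cE_M(m,w)m'\rangle$. Apply (C) and (A), and note that $|w|>|1-w|$ exactly when $\re w>\frac12$.
\end{proof}

\section{Localized vacuum modules and their correlation functions}

\subsection{Twisted localization}

Let $\gamma$ be a long root. Choose root vectors with $(e_\gamma,e_{-\gamma})=1$, and set $h_\gamma=[e_\gamma,e_{-\gamma}]$, $e=e_\gamma(-1)$ and $f=e_{-\gamma}(-1)$. The vectors $e^n\vac$ and $f^n\vac$ are annihilated by $L(1)$, and
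\begin{equation}\label{eqn:two_point}
\big(\vac,Y(e^n\vac,\zeta)Y(f^n\vac,\eta)\vac\big)=n!^2\binom{k}{n}(\zeta-\eta)^{-2n}.
\end{equation}
This is non-zero because $k\notin\NN$.

\begin{prop}\label{prop:W}
For each $\lambda\in\CC$ there is a simple weight module $W_\gamma^\lambda$ with finite-dimensional weight spaces, together with vectors $b\in W_\gamma^\lambda$ and $a\in(W_\gamma^\lambda)'$, such that:
\begin{enumerate}
\item The vectors $a$ and $b$ are $L(0)$-eigenvectors with eigenvalue $\lambda$, they are annihilated by $L(1)$, and $\langle a,b\rangle=1$.
\item For each $v\in V$, $\psi_{a,b}(v)$ is a polynomial in $\lambda$.
\item For $\lambda=n\in\NN$, we have $W_\gamma^n=V$ and $b=e^n\vac$, and $a$ is a multiple of $(f^n\vac,\,\cdot\,)$.
\end{enumerate}
\end{prop}

\begin{proof}
Grade $V$ by the eigenvalues of $d=2L(0)-h_\gamma(0)$. If $x\in\g$ has weight $\beta$, then $x(-n)$ has degree $2n-(\beta,\gamma)$. Since $\gamma$ is long, $(\beta,\gamma)\leq1$ for all roots $\beta\neq\gamma$. So $e$ has degree $0$, all other elements of a weight basis of $t^{-1}\g[t^{-1}]$ have positive degree, and finitely many have any given degree. By the PBW theorem, $V=\bigoplus_{m\in\NN}V[m]$, where each $d$-eigenspace $V[m]$ is a finitely generated $\CC[e]$-module. By \eqref{eqn:two_point}, $V[0]=\CC[e]\vac$ is free of rank one. Set
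\[
\widetilde W=e^\lambda\CC[e,e^{-1}]\otimes_{\CC[e]}V.
\]

For a mode $A=v_m$, put $A^{[0]}=A$ and $A^{[i+1]}=[A^{[i]},e]$. Then $A^{[i]}$ is a sum of modes of vectors $e_\gamma(j_1)\cdots e_\gamma(j_i)v$ with all $j_s\geq0$. Each $e_\gamma(j_s)$ lowers $d$ by at least $2$, so $A^{[i]}=0$ for large $i$. Define
\begin{equation}\label{eqn:action}
A(e^\mu\otimes u)=\sum_{i\geq0}\binom{\mu}{i}e^{\mu-i}\otimes A^{[i]}u\qquad(\mu\in\lambda+\ZZ,\ u\in V).
\end{equation}
Given $v$ and $u$, the $d$-grading shows that this vanishes for large $m$, uniformly in $\mu$. Hence the assertion that \eqref{eqn:action} is well defined, and each component of the Jacobi identity, are polynomial identities in $\mu$ once $e^\mu$ is factored out. They hold for $\mu\in\NN$, where \eqref{eqn:action} is the action on $e^\mu u\in V$. So they hold for all $\mu$, and $\widetilde W$ is a $V$-module.

The operators $\h(0)$ and $L(0)$ are diagonalizable on $\widetilde W$, and $e^\mu$ contributes $\mu\gamma$ and $\mu$ to their eigenvalues. Each $d$-eigenspace is a finitely generated graded $\CC[e,e^{-1}]$-module, and $d\geq0$. Thus $\widetilde W$ is a weight module with finite-dimensional weight spaces.

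The vector $b=e^\lambda\otimes\vac$ spans its weight space; let $a$ be the dual functional. Since $L(\pm1)$ changes $d$ by $\mp2$, both $a$ and $b$ are annihilated by $L(1)$. Let $W_\gamma^\lambda$ be the unique simple quotient of the submodule generated by $b$. Passing to this subquotient does not change $\psi_{a,b}$. Now (2) follows from \eqref{eqn:action}. For $\lambda=n\in\NN$, the submodule generated by $b$ is $V$, which gives (3).
\end{proof}

\begin{rem}
Let $\g=\fsl_n$ and $\gamma=\varepsilon_i-\varepsilon_j$, and let $\omega\in\h$ be the minuscule coweight corresponding to $\varepsilon_i$. Then $L(0)-\omega(0)$ commutes with $e$ and is bounded below on $W_\gamma^\lambda$. So $W_\gamma^\lambda$ is a spectral flow of a relaxed highest-weight module.
\end{rem}

\subsection{A cycle of root vectors}

From now on, $\ell\in\{3,4\}$ and $\fsl_\ell\subseteq\g$ is a subalgebra whose roots are long roots of $\g$. Its currents then have level $k$. Indices are taken modulo $\ell$. Let $\gamma_i$ be the root of the matrix unit $E_{i,i+1}$, and put $e_i=E_{i,i+1}(-1)$ and $f_i=E_{i+1,i}(-1)$. For $n\in\NN^\ell$, consider the rational function
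\begin{equation}\label{eqn:normalized}
C_n(\zeta,\eta)=\frac{\big(\vac,\prod_iY(e_i^{n_i}\vac,\zeta_i)Y(f_i^{n_i}\vac,\eta_i)\vac\big)}{\prod_i\big(\vac,Y(e_i^{n_i}\vac,\zeta_i)Y(f_i^{n_i}\vac,\eta_i)\vac\big)}.
\end{equation}
It is invariant under M\"obius transformations. We will express it in the cross ratios
\begin{equation}\label{eqn:r}
r_i=\frac{(\zeta_i-\eta_i)(\zeta_{i+1}-\eta_{i+1})}{(\zeta_i-\eta_{i+1})(\zeta_{i+1}-\eta_i)},\qquad
1-r_i=\frac{(\zeta_i-\zeta_{i+1})(\eta_{i+1}-\eta_i)}{(\zeta_i-\eta_{i+1})(\zeta_{i+1}-\eta_i)}.
\end{equation}

Define polynomials
\[
P_3(A)=1-A_1-A_2-A_3,\qquad P_4(A)=(1-A_1)(1-A_3)-A_2-A_4+A_2A_4,
\]
and define numbers $K(L)$, for $L\in\NN^\ell$, by
\begin{equation}\label{eqn:K}
\sum_LK(L)A_1^{L_1}\cdots A_\ell^{L_\ell}=\sum_{j\geq0}\frac{(\kappa)_{2j}}{j!^2}(A_1\cdots A_\ell)^jP_\ell(A)^{-\kappa-2j}.
\end{equation}
For $\lambda\in\CC^\ell$, put $p_i=-\lambda_i$ and $q_i=\lambda_i-k$, so that $p_i+q_i=\kappa$. Then set
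\begin{equation}\label{eqn:F}
F_\lambda(r)=\prod_i(1-r_i)^{-\lambda_{i+1}}\sum_{L\in\NN^\ell}K(L)\prod_i\frac{(p_{i+1})_{L_i}(q_i)_{L_i}}{(\kappa)_{L_{i-1}+L_i}}\,r_i^{L_i}.
\end{equation}
This is a power series whose coefficients are polynomials in $\lambda$. For $\lambda\in\NN^\ell$, the sum over $L$ is finite.

\begin{prop}\label{prop:cycle}
For $n\in\NN^\ell$, we have $C_n(\zeta,\eta)=F_n(r)$.
\end{prop}

\begin{proof}
Let $Z_k$ be the correlation function of the vectors $e^{s_ie_i}\vac$ at $\zeta_i$ and $e^{t_if_i}\vac$ at $\eta_i$, as a power series in the $s_i$ and $t_i$. Its coefficients depend polynomially on $k$. For a positive integer $k$, the diagonal action of the currents on the $k$th tensor power of the level-one algebra gives $Z_k=Z_1^k$. Therefore $Z_k=Z_1^k$ for all $k$.

At level one we use $\ell$ pairs of free fermions. Then $e_i^2\vac=f_i^2\vac=0$. The only linear relation among the $\gamma_i$ is $\sum_i\gamma_i=0$, so the monomials in $Z_1$ are $\prod_is_i$, $\prod_it_i$, and $\prod_{i\in S}s_it_i$ for subsets $S\subseteq\ZZ/\ell\ZZ$. By Wick's theorem, the first two terms are
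\[
\sigma=-\prod_i\frac{s_i}{\zeta_i-\zeta_{i+1}},\qquad\sigma'=-\prod_i\frac{t_i}{\eta_{i+1}-\eta_i}.
\]
By the product formula for lattice vertex operators, the term belonging to $S$ is
\[
\prod_{i\in S}\frac{s_it_i}{(\zeta_i-\eta_i)^2}\prod_{i,\,i+1\in S}\frac{1}{1-r_i}.
\]
Put $u_i=s_it_i(\zeta_i-\eta_i)^{-2}(1-r_{i-1})^{-1}$. Using \eqref{eqn:r}, we obtain
\[
Z_1=\sum_S\,\prod_{i\in S}u_i\prod_{i\notin S,\ i+1\in S}(1-r_i)+\sigma+\sigma',\qquad\sigma\sigma'=\prod_iu_ir_i.
\]

Now put $U_i=u_i/(1+u_i)$ and $A_i=r_i(1-U_i)U_{i+1}$, and expand the factors $1-r_i$. The conditions ``$i\notin S$ and $i+1\in S$'' for two consecutive values of $i$ are incompatible. So the sum over $S$ equals $P_\ell(A)\prod_i(1+u_i)$. Also $\sigma\sigma'=\prod_iA_i(1+u_i)^2$. In $Z_1^k$, only terms with equal powers of $\sigma$ and $\sigma'$ contribute to the monomials $\prod_i(s_it_i)^{n_i}$. Since $\binom{k}{2j}\binom{2j}{j}=(\kappa)_{2j}/j!^2$, these terms sum to
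\[
\prod_i(1+u_i)^k\sum_LK(L)\prod_ir_i^{L_i}\,U_i^{L_{i-1}}(1-U_i)^{L_i}.
\]
The coefficient of $u^n$ in $(1+u)^kU^\alpha(1-U)^\beta$ is
\[
\binom{k-\alpha-\beta}{n-\alpha}=\binom{k}{n}\frac{(-n)_\alpha(n-k)_\beta}{(\kappa)_{\alpha+\beta}}.
\]
Extracting the coefficient of $\prod_i(s_it_i)^{n_i}$ and dividing by \eqref{eqn:two_point} gives \eqref{eqn:F}.
\end{proof}

\subsection{Interpolation}

Let $W_i=W_{\gamma_i}^{\lambda_i}$, with vectors $a_i$ and $b_i$ as in Proposition \ref{prop:W}, and put $\psi_i=\psi_{a_i,b_i}$. For $v\in V$, define a power series in $x_1^{-1}$ and $x_2$ by
\begin{align}
\Phi_{ij}(v;x_1,x_2)&=\psi_i\big(x_1^{-L(0)}Y(v,-1)\psi_j^\sharp(x_2)\big)\nonumber\\
&=e^{-\pi i\lambda_j}x_2^{2\lambda_j}\big\langle a_i,\Omega_{W_i}(b_i,x_1)Y(v,-1)\cE_{W_j}(b_j,x_2)a_j\big\rangle.\label{eqn:Phi}
\end{align}
The two expressions agree by \eqref{eqn:qp}. Define a functional on $V$ by
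\[
\chi=\psi_3\quad\text{if }\ell=3,\qquad\qquad\chi=\Phi_{43}(\,\cdot\,;y_1,y_2)\quad\text{if }\ell=4.
\]
In the second case $\chi$ takes values in $\CC[[y_1^{-1},y_2]]$.

\begin{prop}\label{prop:interpolation}
For all $\lambda\in\CC^\ell$, we have $\Phi_{12}(\chi^\sharp(w);x_1,x_2)=F_\lambda(r)$ as power series in $w$, $x_1^{-1}$, $x_2$ and, if $\ell=4$, in $y_1^{-1}$, $y_2$. Here $r_1=x_2/x_1$, and
\begin{align}
r_2&=\frac{x_2w}{(1+x_2)(w-1)},& r_3&=\frac{w}{1+x_1} &&&&(\ell=3),\label{eqn:r3}\\
r_2&=\frac{x_2y_2w}{(1+x_2-w)(1+y_2-w)},& r_3&=\frac{y_2}{y_1},& r_4&=\frac{w}{(1+x_1)(1+y_1)}&&(\ell=4).\label{eqn:r4}
\end{align}
\end{prop}

\begin{proof}
By Proposition \ref{prop:W}(2), each coefficient on either side is a polynomial in $\lambda$. So we may assume $\lambda=n\in\NN^\ell$. Then all $W_i$ equal $V$, and $\Phi_{12}(v)$ is the expansion of a correlation function of $V$, normalized as in \eqref{eqn:normalized}, with $v$ inserted at $-1$ and
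\[
(\eta_1,\zeta_1,\zeta_2,\eta_2)=(\infty,x_1,x_2,0).
\]
Likewise $\chi(v)$ is a normalized correlation function with $v$ inserted at $-1$. Its other insertions are at $(\eta_3,\zeta_3)=(\infty,0)$ if $\ell=3$, and at $(\eta_4,\zeta_4,\zeta_3,\eta_3)=(\infty,y_1,y_2,0)$ if $\ell=4$.

By invariance of the bilinear form, $\chi^\sharp(w)$ is the normalized product of the same vertex operators, placed at the images of these points under $\zeta\mapsto w/(1+\zeta)$ and applied to $\vac$. By associativity for $V$, inserting this state at $-1$ translates the points by $-1$. Hence $\Phi_{12}(\chi^\sharp(w))$ is the expansion of $C_n$ with
\begin{align*}
(\eta_3,\zeta_3)&=(-1,\,w-1)&&(\ell=3),\\
(\eta_4,\zeta_4,\zeta_3,\eta_3)&=\Big(-1,\ \frac{w}{1+y_1}-1,\ \frac{w}{1+y_2}-1,\ w-1\Big)&&(\ell=4).
\end{align*}
Substitute these points into \eqref{eqn:r} and apply Proposition \ref{prop:cycle}.
\end{proof}

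\section{Monodromy}

In this section we assume that $\lambda_i\notin\ZZ\cup(k+\ZZ)$ for all $i$, or equivalently that no $p_i$ or $q_i$ is an integer. We also assume that $\cC$ is an associative class containing $W_1,\ldots,W_\ell$.

For an analytic function $g$ defined near real points $x_1>x_2>0$, let $g^\flat$ denote its continuation along the following loop, when this exists. Keep $x_1$ fixed, move $x_2$ along the real axis towards $x_1$, go once counterclockwise around $x_1$ on a small circle, and return. The loop does not wind around $0$ or $-1$. In the variable $r=x_2/x_1$ it is a simple loop around $1$.

\subsection{A module forced by associativity}

\begin{lem}\label{lem:forced}
For each $i$ and $j$, there are a module $X\in\cC$ and intertwining operators $\cY_1$ of type $\binom{W_i}{W_i\,X}$ and $\cY_2$ of type $\binom{X}{W_j\,W_j'}$ with the following property. For every $v\in V$, the series $\Phi_{ij}(v;x_1,x_2)$ converges when $|x_2|<1<|x_1|$, its continuation $\Phi_{ij}(v)^\flat$ exists, and in the same region
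\[
\Phi_{ij}(v)^\flat=x_2^{2\lambda_j}\big\langle a_i,\cY_1(b_i,x_1)Y_X(v,-1)\cY_2(b_j,x_2)a_j\big\rangle.
\]
\end{lem}

\begin{proof}
By (A), the product of $\Omega_{W_i}$ and $e^{-\pi i\lambda_j}\cE_{W_j}$ equals an iterate of some intertwining operators $\cY^1$ and $\cY^2$. By (C), this iterate is analytic along the small circle. Going around the circle replaces $\cY^2(\cdot,z)$ with $\cY^2(\cdot,e^{2\pi i}z)$, which is again an intertwining operator. By (A) again, the new iterate equals a product of some $\cY_1$ and $\cY_2$ with intermediate module $X\in\cC$. So $\flat$ sends each matrix coefficient of the original product to the corresponding matrix coefficient of the product of $\cY_1$ and $\cY_2$.

It remains to insert $v$. In \eqref{eqn:Phi}, use the commutator formula to move the modes $v_n$ with $n\geq0$ to the right, and those with $n<0$ to the left. This expresses $\Phi_{ij}(v)$ as $x_2^{2\lambda_j}$ times a finite linear combination of matrix coefficients of the original product. The coefficients of the combination are polynomials in $(1+x_1)^{-1}$ and $(1+x_2)^{-1}$. Neither they nor the vectors involved depend on the intertwining operators. So the same combination computes the right side of the asserted formula from the product of $\cY_1$ and $\cY_2$. The coefficients and $x_2^{2\lambda_j}$ are unchanged by $\flat$, and the lemma follows.
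\end{proof}

In the setting of the lemma, put
\begin{equation}\label{eqn:AB}
A(x)=x^{2\lambda_j}\cY_2(b_j,x)a_j,\qquad B(x)=\langle a_i,\cY_1(b_i,x)\,\cdot\,\rangle.
\end{equation}
These are series in $x$ and $\log x$ with coefficients in $X$ and $X'$, respectively, and
\[
\Phi_{ij}(v)^\flat=\langle B(x_1),Y_X(v,-1)A(x_2)\rangle.
\]
Let $\xi\in X$ be the coefficient of $x^{k+1}(\log x)^0$ in $A(x)$, and let $\xi'\in X'$ be the coefficient of $x^{-k-1}(\log x)^0$ in $B(x)$. Then $\psi_{\xi',\xi}(v)$ is the coefficient of $x_1^{-k-1}x_2^{k+1}$ in $\Phi_{ij}(v)^\flat$.

\subsection{Continuation of hypergeometric series}

Fix $p,q\in\CC$ such that none of $p$, $q$, $\kappa-p$, $\kappa-q$ is an integer. For $M,N,j,m\in\NN$ with $m\geq M-N$, define
\begin{equation}\label{eqn:c}
c(L)=\frac{\Gamma(p+L)\Gamma(q+L)}{\Gamma(L-j+1)}\cdot\frac{\Gamma(\kappa+L+N+m)}{\Gamma(\kappa+L+M)\Gamma(\kappa+L+N)}.
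\end{equation}
The second fraction is an entire function of $L$, since it equals both
\begin{equation}\label{eqn:entire}
\frac{(\kappa+L+N)_m}{\Gamma(\kappa+L+M)}\qquad\text{and}\qquad\frac{(\kappa+L+M)_{m+N-M}}{\Gamma(\kappa+L+N)}.
\end{equation}

\begin{lem}\label{lem:hyper}
\begin{enumerate}
\item There are constants $C_1$ and $C_2\neq0$, independent of $M$, $N$, $j$ and $m$, such that
\[
\Big(\sum_{L\in\NN}c(L)r^L\Big)^\flat=C_1\sum_{L\in\NN}c(L)r^L+C_2\sum_{L\in k+\ZZ}c(L)r^L.
\]
\item For $L\in k+\ZZ$, we have $c(L)=0$ unless $L+M$ and $L+N$ both lie in $k+1+\NN$.
\item If $M=N=J$ and $L=k+1-J$, then
\[
c(L)=\frac{\Gamma(1-\kappa+p)\Gamma(1-\kappa+q)}{(\kappa-p)_J(\kappa-q)_J}\cdot\frac{m!}{\Gamma(k+2-J-j)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Parts (2) and (3) follow from \eqref{eqn:entire} and $\Gamma(1-x-J)=(-1)^J\Gamma(1-x)/(x)_J$.

For (1), put
\[
g_M(L)=\frac{\Gamma(p+L)\Gamma(q+L)}{\Gamma(L+1)\Gamma(\kappa+L+M)},\qquad
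\varphi_M=\sum_{L\in\NN}g_M(L)r^L,\qquad\widetilde\varphi_M=\sum_{L\in k+\ZZ}g_M(L)r^L.
\]
The series $\varphi_M$ and $\widetilde\varphi_M$ are the two Frobenius solutions at $r=0$ of Gauss's hypergeometric equation with parameters $(p,q;\kappa+M)$. They are linearly independent because $\kappa\notin\ZZ$. So $\varphi_M^\flat=C_1\varphi_M+C_2\widetilde\varphi_M$ for unique constants.

The operator $r\partial_r+\kappa+M$ sends $\varphi_{M+1}$ to $\varphi_M$ and $\widetilde\varphi_{M+1}$ to $\widetilde\varphi_M$, and it commutes with $\flat$. Hence the constants do not depend on $M$. The monodromy of the equation is irreducible, since none of $p$, $q$, $\kappa-p$, $\kappa-q$ is an integer (see for example \cite{BH}). If $C_2$ were zero, then $\varphi_M$ would span a line invariant under the monodromy around both $0$ and $1$. So $C_2\neq0$.

Finally, $c(L)=Q(L)g_M(L)$ for the polynomial $Q(L)=L(L-1)\cdots(L-j+1)(\kappa+L+N)_m$. Applying $Q(r\partial_r)$ gives (1).
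\end{proof}

We will also use the following case of the Vandermonde identity:
\begin{equation}\label{eqn:Vandermonde}
\sum_{j=0}^J\frac{1}{(J-j)!\,j!^2\,\Gamma(k+2-J-j)}
=\frac{\sum_j\binom{J}{j}\binom{k+1-J}{j}}{J!\,\Gamma(k+2-J)}
=\frac{1}{\Gamma(k+2)}\binom{k+1}{J}^2.
\end{equation}

\subsection{Two four-point functions}

Let $X$, $\xi$ and $\xi'$ be the data attached above to $\Phi_{12}$. We write $\doteq$ for equality up to a non-zero constant which does not depend on any variable or summation index.

\begin{prop}\label{prop:three}
If $\ell=3$, then
\[
\psi_{\xi',\xi}\big(\cE_{W_3}(b_3,w)a_3\big)\doteq w^{-2\lambda_3}\,G_3\Big(\frac{w^2}{w-1}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{eqn:qp}, we need to compute $\psi_{\xi',\xi}(\psi_3^\sharp(w))$. This is the coefficient of $x_1^{-k-1}x_2^{k+1}$ in the series obtained by applying $\flat$ to each coefficient of $w$ in $\Phi_{12}(\psi_3^\sharp(w))$. By Proposition \ref{prop:interpolation}, the latter series is $F_\lambda(r)$.

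Expanding \eqref{eqn:K} gives
\[
K(L)=\sum_j\frac{(\kappa)_{L_1+L_2+L_3-j}}{(L_1-j)!\,(L_2-j)!\,(L_3-j)!\,j!^2}.
\]
Therefore
\begin{equation}\label{eqn:F3}
F_\lambda(r)\doteq\prod_i(1-r_i)^{-\lambda_{i+1}}\sum_{L_2,L_3,j}\frac{(p_3)_{L_2}(q_2)_{L_2}(p_1)_{L_3}(q_3)_{L_3}}{(\kappa)_{L_2+L_3}(L_2-j)!\,(L_3-j)!\,j!^2}\,r_2^{L_2}r_3^{L_3}\sum_{L_1\in\NN}c(L_1)r_1^{L_1},
\end{equation}
where $0\leq j\leq\min(L_2,L_3)$. Here $c$ is the function \eqref{eqn:c} with
\[
(p,q,M,N,m)=(p_2,q_1,L_2,L_3,L_2-j).
\]

By \eqref{eqn:r3}, $r_2$ and $r_3$ are divisible by $w$. So finitely many $(L_2,L_3,j)$ contribute to each power of $w$, and $r_2$ and $r_3$ contribute only polynomials in $(1+x_1)^{-1}$ and $(1+x_2)^{-1}$. We may therefore apply $\flat$ term by term. It multiplies $(1-r_1)^{-\lambda_2}$ by a non-zero constant. By Lemma \ref{lem:hyper}(1), the part of the result whose exponents of $x_2$ lie in $k+\ZZ$ is a non-zero multiple of the right side of \eqref{eqn:F3}, with $L_1$ now running over $k+\ZZ$.

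The monomial $r_1^{L_1}r_2^{L_2}r_3^{L_3}$ is $x_2^{L_1+L_2}x_1^{-L_1-L_3}$ times a power series in $x_2$, $x_1^{-1}$ and $w$. By Lemma \ref{lem:hyper}(2), only the terms with $L_2=L_3=J$ and $L_1=k+1-J$ contribute to $x_1^{-k-1}x_2^{k+1}$. In these terms we may set $x_2=x_1^{-1}=0$ in all remaining power series. Then each factor $1-r_i$ becomes $1$, and $r_2r_3/r_1$ becomes $\rho=w^2/(w-1)$.

In Lemma \ref{lem:hyper}(3) we have $\kappa-p=q_2$ and $\kappa-q=p_1$, so the factors $(q_2)_J(p_1)_J$ cancel. Also $m=J-j$. What remains is a non-zero multiple of
\[
\sum_{J\geq0}\frac{(p_3)_J(q_3)_J}{(\kappa)_{2J}}\,\rho^J\sum_{j=0}^J\frac{1}{(J-j)!\,j!^2\,\Gamma(k+2-J-j)}.
\]
By \eqref{eqn:Vandermonde}, this is $G_3(\rho)/\Gamma(k+2)$.
\end{proof}

For $\ell=4$, let $\widehat X$, $\widehat A$, $\widehat B$, $\widehat\xi$ and $\widehat\xi'$ be the data attached in the same way to $\Phi_{43}$.

\begin{prop}\label{prop:four}
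If $\ell=4$, then
\[
\psi_{\xi',\xi}\big(\cE_{\widehat X}(\widehat\xi,w)\widehat\xi'\big)\doteq w^{-2k-2}\,G_4\Big(\frac{w^2}{(1-w)^2}\Big).
\]
\end{prop}

\begin{proof}
The coefficient of $w^N$ in $\Phi_{12}(\chi^\sharp(w))$ is the finite sum $\sum_\nu\Phi_{12}(v_\nu)\Phi_{43}(v^\nu)$ over dual bases of $V_{(N)}$. Apply $\flat$ both in $(x_1,x_2)$ and in $(y_1,y_2)$, and take the coefficient of $x_1^{-k-1}x_2^{k+1}$. By Lemma \ref{lem:forced}, the result is
\begin{equation}\label{eqn:T}
T(y_1,y_2,w)=\psi_{\xi',\xi}\Big(\psi^\sharp_{\widehat B(y_1),\widehat A(y_2)}(w)\Big).
\end{equation}
We first compute the leading term of $T$ from Proposition \ref{prop:interpolation}.

For $j,d\in\NN$, put $m=L_2-j-d$, $m'=L_4-j-d$ and $s=L_2+L_4-d$. Expanding \eqref{eqn:K} first in $A_2$ and $A_4$ gives
\[
K(L)=\sum_{j,d}\frac{(-1)^d(\kappa)_s}{d!\,j!^2\,m!\,m'!}\cdot\frac{(\kappa+s)_{L_1-j}}{(L_1-j)!}\cdot\frac{(\kappa+s)_{L_3-j}}{(L_3-j)!},
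\]
where the sum is over $j,d$ with $m,m'\geq0$ and $j\leq\min(L_1,L_3)$. Since $s-j=L_4+m$, we get
\begin{multline}\label{eqn:F4}
F_\lambda(r)\doteq\prod_i(1-r_i)^{-\lambda_{i+1}}\sum_{L_2,L_4,j,d}\frac{(-1)^d(q_2)_{L_2}(p_3)_{L_2}(p_1)_{L_4}(q_4)_{L_4}}{d!\,j!^2\,m!\,m'!\,\Gamma(\kappa+s)}\,r_2^{L_2}r_4^{L_4}\\
\times\sum_{L_1\in\NN}c(L_1)r_1^{L_1}\sum_{L_3\in\NN}\widehat c(L_3)r_3^{L_3}.
\end{multline}
Here $c$ and $\widehat c$ are given by \eqref{eqn:c} with $M=L_2$ and $N=L_4$, and with $(p,q)=(p_2,q_1)$ and $(p_4,q_3)$, respectively.

By \eqref{eqn:r4}, $r_2$ and $r_4$ are divisible by $w$, so we may continue term by term as before. The part of the result whose exponents of $x_2$ and $y_2$ lie in $k+\ZZ$ is a non-zero multiple of the right side of \eqref{eqn:F4}, with $L_1$ and $L_3$ running over $k+\ZZ$. The monomial $\prod_ir_i^{L_i}$ is
\[
x_2^{L_1+L_2}\,x_1^{-L_1-L_4}\,y_2^{L_2+L_3}\,y_1^{-L_3-L_4}
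\]
times a power series. By Lemma \ref{lem:hyper}(2), we conclude:
\begin{itemize}
\item[($*$)] $T$ contains no logarithms, and its part with exponents of $y_2$ and $y_1^{-1}$ in $k+\ZZ$ lies in $(y_2/y_1)^{k+1}\CC[[y_1^{-1},y_2,w]]$.
\end{itemize}

The coefficient of $(y_2/y_1)^{k+1}$ in $T$ comes from the terms with $L_2=L_4=J$ and $L_1=L_3=k+1-J$. At $x_2=y_2=x_1^{-1}=y_1^{-1}=0$, the ratio $r_2r_4/(r_1r_3)$ becomes $\rho=w^2/(1-w)^2$. By Lemma \ref{lem:hyper}(3), all four Pochhammer symbols in \eqref{eqn:F4} cancel, and so does $m!\,m'!$. The coefficient is therefore a non-zero multiple of
\begin{equation}\label{eqn:double}
\sum_{J\geq0}\rho^J\sum_{j=0}^J\frac{1}{j!^2\,\Gamma(k+2-J-j)^2}\sum_{d=0}^{J-j}\frac{(-1)^d}{d!\,\Gamma(\kappa+2J-d)}.
\end{equation}
Using $\sum_{d=0}^D(-1)^d\binom{x}{d}=(-1)^D\binom{x-1}{D}$, and then the reflection formula for $\Gamma$, we find that the inner sum equals
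\[
\frac{(-1)^{J-j}}{(\kappa+2J-1)(J-j)!\,\Gamma(\kappa+J+j-1)}=-\frac{\sin\pi\kappa}{\pi}\cdot\frac{\Gamma(k+2-J-j)}{(2J-k-1)(J-j)!}.
\]
By \eqref{eqn:Vandermonde}, the series \eqref{eqn:double} is a non-zero multiple of $G_4(\rho)$. Thus
\begin{equation}\label{eqn:leading}
\psi_{\xi',\xi}\big(\psi^\sharp_{\widehat\xi',\widehat\xi}(w)\big)\doteq G_4\Big(\frac{w^2}{(1-w)^2}\Big).
\end{equation}

It remains to replace $\psi^\sharp_{\widehat\xi',\widehat\xi}(w)$ by $\cE_{\widehat X}(\widehat\xi,w)\widehat\xi'$. We cannot quote \eqref{eqn:qp}, because we do not know that $L(1)$ annihilates $\widehat\xi$ and $\widehat\xi'$. From \eqref{eqn:AB} and Proposition \ref{prop:W}(1), we have
\[
L(0)\widehat A(y)=y\partial_y\widehat A(y),\qquad L(1)\widehat A(y)=y^2\partial_y\widehat A(y),\qquad L(1)\widehat B(y)=-\partial_y\widehat B(y).
\]
Let $S\subseteq\widehat X$ be spanned by the coefficients in $\widehat A(y)$ of $y^{k+1-n}(\log y)^j$, for $(n,j)\in\NN^2\setminus\{(0,0)\}$. Let $S'\subseteq\widehat X'$ be spanned by the coefficients in $\widehat B(y)$ of $y^{-k-1+n}(\log y)^j$, for $n\geq1$ and $j\geq0$. The three identities show that $L(1)$ and $L(0)$ preserve $S$, that $L(1)$ preserves $S'$, and that
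\[
L(1)\widehat\xi\in S,\qquad(L(0)-k-1)\widehat\xi\in S,\qquad L(1)\widehat\xi'\in S'.
\]
So by \eqref{eqn:E}, $\cE_{\widehat X}(\widehat\xi,w)\widehat\xi'$ is the sum of $e^{\pi i(k+1)}w^{-2k-2}\psi^\sharp_{\widehat\xi',\widehat\xi}(w)$ and finitely many series $\psi^\sharp_{u',u}(w)$ multiplied by powers of $w$ and $\log w$. In these extra terms, $u\in S+\CC\widehat\xi$ and $u'\in S'+\CC\widehat\xi'$, and either $u\in S$ or $u'\in S'$. By \eqref{eqn:T} and $(*)$, the functional $\psi_{\xi',\xi}$ annihilates each extra term. The proposition now follows from \eqref{eqn:leading}.
\end{proof}

Together with the first assertion of Lemma \ref{lem:vacuum_block}, these two propositions prove Theorem \ref{thm:fourpoint}.

\section{Proof of the main theorem}\label{sec:proof}

We use a standard Abelian theorem. Suppose that $g(y)=\sum_Jg_Jy^J$, where $g_J\sim CJ^{-s-1}$ for some $s\in\CC$ and $C\neq0$. Then for every $m\in\NN$ with $m>\re s$,
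\begin{equation}\label{eqn:Abel}
g^{(m)}(y)\sim C\,\Gamma(m-s)(1-y)^{s-m}\qquad\text{as }y\uparrow1.
\end{equation}
Since $k\notin\ZZ$, we have
\begin{equation}\label{eqn:binom}
\binom{k+1}{J}^2\sim\frac{J^{-2k-4}}{\Gamma(-k-1)^2},
\end{equation}
with non-zero leading constant.

\subsection{The case \texorpdfstring{$\ell=4$}{l=4}}

\begin{thm}\label{thm:A3}
Suppose that the long roots of $\g$ contain a subsystem of type $A_3$, that $k\notin\ZZ$, and that $\lambda_i\notin\ZZ\cup(k+\ZZ)$ for all $i$. Then no associative class contains $W_1$, $W_2$, $W_3$ and $W_4$.
\end{thm}

\begin{proof}
Suppose that there is such a class. By Proposition \ref{prop:four} and Lemma \ref{lem:vacuum_block}, the power series $G_4(w^2/(1-w)^2)$ in $w$ converges for $|w|<1$.

By \eqref{eqn:binom}, the coefficients of $G_4$ are asymptotic to a non-zero multiple of $J^{-2k-5}$. So $G_4$ converges for $|\rho|<1$, and by \eqref{eqn:Abel} its high derivatives are unbounded as $\rho\uparrow1$. The map $w\mapsto w^2/(1-w)^2$ sends $[0,\frac12)$ onto $[0,1)$, and it has non-zero derivative at $\frac12$. Hence $G_4(w^2/(1-w)^2)$ has no analytic extension to $w=\frac12$. This is a contradiction.
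\end{proof}

\subsection{The case \texorpdfstring{$\ell=3$}{l=3}}

\begin{thm}\label{thm:A2}
Suppose that the long roots of $\g$ contain a subsystem of type $A_2$, that $k\notin\ZZ\cup(-\frac32+\NN)$, and that $\lambda_i\notin\ZZ\cup(k+\ZZ)$ for all $i$. Then no associative class contains $W_1$, $W_2$ and $W_3$.
\end{thm}

\begin{proof}
Put $g(y)=G_3(4y)$. We have $(\kappa)_{2J}=4^J(\frac\kappa2)_J(\frac{\kappa+1}{2})_J$ and $p_3+q_3=\kappa$, and neither $p_3$ nor $q_3$ is an integer. So by \eqref{eqn:binom}, the coefficients of $g$ are asymptotic to a non-zero multiple of $J^{-2k-9/2}$. Thus $G_3$ converges for $|\rho|<4$, and \eqref{eqn:Abel} holds for $g$ with
\[
s=2k+\tfrac72.
\]

Suppose that there is an associative class containing the three modules. By Proposition \ref{prop:three} and Lemma \ref{lem:vacuum_block}, the function $G_3(w^2/(w-1))$ continues analytically from $w=0$ along the following path, including its endpoint. Go along the real axis to $\frac35$, then vertically upwards to the circle $|w-1|=1$, and then along the arc $w=1+e^{i\theta}$ to $w=2$.

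On the two segments we have $|w|^2\leq\frac65$ and $|w-1|\geq\frac25$, so $|w^2/(w-1)|\leq3$. On the arc we have $w^2/(w-1)=4\cos^2(\theta/2)$. So before the endpoint the continuation is given by the convergent series $G_3$. Analyticity at $w=2$ therefore means that $g(1-t^2)$, for small $t=\sin(\theta/2)>0$, is the restriction of a function holomorphic at $t=0$. Equivalently, for $y$ slightly less than $1$,
\[
g(y)=H_0(1-y)+(1-y)^{1/2}H_1(1-y),
\]
where $H_0$ and $H_1$ are holomorphic at $0$.

By \eqref{eqn:Abel}, $H_1$ is not identically zero. Let $j\in\NN$ be its order of vanishing at $0$. For large $m$, $g^{(m)}(y)$ is then asymptotic to a non-zero multiple of $(1-y)^{j+1/2-m}$. Comparison with \eqref{eqn:Abel} gives $2k+\frac72=j+\frac12$, that is, $k=\frac{j-3}{2}$. This contradicts the assumption on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The long roots of $\g$ contain a subsystem of type $A_3$ when $\g$ has type $A_n$ or $B_n$ with $n\geq3$, type $D_n$ with $n\geq4$, or type $E_6$, $E_7$, $E_8$ or $F_4$. They contain a subsystem of type $A_2$ when $\g$ has type $A_2$ or $G_2$. Choose any $\lambda_i\notin\ZZ\cup(k+\ZZ)$. By Proposition \ref{prop:W}, the $W_i$ are simple weight modules with finite-dimensional weight spaces. Now apply Theorem \ref{thm:A3} in the first case and Theorem \ref{thm:A2} in the second.
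\end{proof}

\begin{rem}
When $k$ is rational we may take the $\lambda_i$ to be rational, and then all weights of the $W_i$ are rational. So Theorem \ref{thm:main} and Corollary \ref{cor:admissible} remain true for categories of modules with real weights.
\end{rem}

\end{document}
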